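\documentclass[english,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Entropy, equilibrium states and phase transitions for linear dynamics on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We develop a thermodynamic formalism for every bounded operator $T$ on a separable Hilbert space such that the average $d$ of $\dim\Ker(T-\lambda)$ over the unit circle is positive and finite. It needs no {\it a priori} probability, and $T$ may be injective and need not expand. We show that the $\epsilon$-entropy of each invariant probability $\mu$ with finite second moment is $d\log(1/\epsilon)$ plus a term which converges, possibly to $-\infty$. The limit defines an affine and upper semicontinuous entropy. We prove a variational principle, the existence of equilibrium states, and a Cameron--Martin theorem which gives them full support when the eigenvectors are spanning. The equilibrium state is unique and has the $K$-property if the potential is uniformly concave. The same holds for all smooth confining potentials if the projection onto $\Ker(T-\lambda)$ is Lipschitz in $\lambda$. No H\"older exponent below $1$ suffices: for weighted shifts on $l^2$ whose products of weights are $(k+1)^\kappa$, $\kappa>1/2$, phase transitions occur exactly when $\kappa<3/2$.

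\section{Introduction}

The aim of this paper is to construct entropy, pressure and equilibrium states for a linear operator from the operator alone, and to decide when the equilibrium state is unique.

The ergodic theory of linear operators has mostly been concerned with producing one good invariant probability. Gaussian ones are obtained from unimodular eigenvectors in \cite{Fl,BG,BM}, and other constructions appear in \cite{MP,GM}. Thermodynamic formalism should produce a probability for each potential and characterize it among all invariant probabilities. The classical entropies are not suited to this task. Topological entropy takes only the values $0$ and $\infty$ in natural classes of operators \cite{BK}, and its variational principle fails even for compact operators \cite{LSV}.

Lopes, Messaoudi, Stadlbauer and Vargas \cite{LMSV} introduced the Ruelle operator into linear dynamics. Lopes and Vargas \cite{LV} then attached an entropy to it and showed that its Gibbs probabilities are equilibrium states. These are the works closest to ours. They apply to surjective operators with a non-trivial finite dimensional kernel whose inverse branches contract exponentially, and the entropy depends on an {\it a priori} probability on the kernel. This excludes all injective operators, as well as many chaotic weighted shifts.

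Let $T$ be a bounded operator on a separable Hilbert space, and let $m$ be the normalized Lebesgue measure on the unit circle $\T$. Our only standing assumption is
\begin{equation}\label{d}
0<d:=\int_\T \dim\Ker(T-\lambda)\,dm(\lambda)<\infty .
\end{equation}
The number $d$ need not be an integer. It counts the degrees of freedom of an orbit per unit of time, and its finiteness is necessary for a finite pressure (Remark \ref{necessary}).

Theorem \ref{entropy} shows that Kolmogorov's $\epsilon$-entropy $R_\mu(\epsilon^2)$ of every invariant probability with finite second moment satisfies
\[
\lim_{\epsilon\to0}\Bigl(R_\mu(\epsilon^2)-d\log\frac1\epsilon\Bigr)=h(\mu)-\frac d2\log\frac{2\pi e}{d},
\]
where $h$ is affine and upper semicontinuous. In Theorem \ref{VP} we prove that a pressure, defined by weighted volumes around orbit segments, equals $\max_\mu\bigl(h(\mu)+\int A\,d\mu\bigr)$. Moreover, the maximizers for a smooth potential $A$ are quasi-invariant under translation by every point with a square summable two-sided orbit. Theorem \ref{unique} gives uniqueness and the $K$-property for uniformly concave potentials, with no further assumption on $T$. It gives the same for all smooth confining potentials when $\Ker(T-\lambda)$ depends in a Lipschitz way on $\lambda$. Theorem \ref{shift} shows that the Lipschitz exponent is optimal, by locating the exact threshold for phase transitions in a family of weighted shifts. The Hilbert structure is used throughout, and we do not treat the other Banach spaces considered in \cite{LMSV,LV}.

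We use several ideas from elsewhere. For random vectors with a density, differential entropy is known to be the constant term of the $\epsilon$-entropy \cite{Ko,LZ}. For finite dimensional Gaussian processes, the leading coefficient is the average rank of the spectral density \cite{GK}. Variational principles for the leading coefficient on compact spaces are proved in \cite{LT,Ts}; ours concerns the next term. Our partition function is a weighted Wills functional (see \cite{Mo}). The main uniqueness proof is an energy--entropy argument in the spirit of \cite{Th,SS}. It reaches the Lipschitz case because the eigenvalue equation forces a Lipschitz family of eigenspaces to be weakly differentiable at every point.

Section \ref{prelim} fixes the notation and counts the degrees of freedom of orbit segments. Section \ref{main} treats entropy, pressure and equilibrium states, and Section \ref{uniqueness} treats uniqueness and phase transitions. The estimates for the partition function are in the Appendix (Section \ref{ap}).

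\section{Preliminaries}\label{prelim}

Let $H$ be a real separable Hilbert space (a complex one is regarded as real), and let $T:H\to H$ be a bounded operator satisfying \eqref{d}. Kernels are taken in the complexification $H_{\mathbb C}$. We fix an orthonormal basis $(e_k)$ of $H$ and write $Q_q$ for the projection onto its first $q$ vectors. Operators on $H$ act coordinatewise on sequences.

Let $P_\lambda$ be the orthogonal projection onto $\Ker(T-\lambda)$. It is measurable in $\lambda$, being the strong limit of $(1+k(T-\lambda)^*(T-\lambda))^{-1}$, and $d=\int\tr P_\lambda\,dm$. Set
\[
\mathcal E:=\{v\in l^2(\Z,H): v_{j+1}=Tv_j\text{ for all }j\}.
\]
Under the Fourier transform $v_j=\int\lambda^j\widehat v(\lambda)\,dm$, the orthogonal projection $\Pi$ onto $\mathcal E$ is multiplication by $P_\lambda$. Hence $y\in H$ is orthogonal to $\{v_0:v\in\mathcal E\}$ if and only if $P_\lambda y=0$ almost everywhere. We call $T$ {\it spanning} if this holds only for $y=0$. This is the spanning condition of \cite{BG} for the measure $m$.

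\begin{example}
Let $T$ be the identity plus the backward shift on $l^2(\R)$. Its eigenvectors are $((\lambda-1)^k)_{k\ge0}$ with $|\lambda-1|<1$. Thus $T$ is injective and spanning, and $d=1/3$.
\end{example}

We denote by $\M$ the set of $T$-invariant Borel probabilities with finite second moment, and by $\M_\rho$ the set of those with $\int\|x\|^2d\mu\le\rho$. The natural extension of $\mu\in\M$ is the stationary process $X=(X_n)_{n\in\Z}$ with $X_0\sim\mu$ and $X_{n+1}=TX_n$. We call it the {\it stationary orbit} of $\mu$.

The probabilities with second moment at most $\rho$ are given the topology of pointwise convergence of the characteristic functionals $\widehat\mu$. This is narrow convergence in the completion $\widehat H$ of $H$ for the norm $(\sum2^{-k}\langle x,e_k\rangle^2)^{1/2}$. Closed balls of $H$ are compact in $\widehat H$, so this set of probabilities is compact and metrizable. Invariance reads $\widehat\mu\circ T^*=\widehat\mu$, so $\M_\rho$ is compact as well.

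A continuous potential $A:H\to\R$ is {\it confining} if there are $c,K>0$ with
\begin{equation}\label{conf}
-K(1+\|x\|)^K\le A(x)\le K-c\|x\|^2 .
\end{equation}
If $A$ is also weakly upper semicontinuous, its extension by $-\infty$ is upper semicontinuous on $\widehat H$. In that case $\mu\mapsto\int A\,d\mu$ is upper semicontinuous in the above topology. We call a potential {\it smooth} if it has a Lipschitz gradient.

We write $\hd$, $\Hs$, $I$ and $\mathsf D$ for differential entropy, Shannon entropy, mutual information and relative entropy. For a stationary process, $\overline\hd$ and $\overline\Hs$ are the entropy rates. The letter $W$ always stands for a standard Gaussian vector, or a sequence of independent ones, independent of the other variables.

Let $V$ be a square integrable random vector in $\R^N$, and let $C=\EE[V\otimes V]$ be its second moment matrix. For $t>0$ set
\[
I_t(V):=I(V;V+\sqrt tW)=\hd(V+\sqrt tW)-\tfrac N2\log(2\pi et),\qquad M_t:=C(C+t)^{-1}.
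\]
The error $V-M_t(V+\sqrt tW)$ is orthogonal in $L^2$ to the coordinates of $V+\sqrt tW$, and its second moment matrix is $tM_t$. We use the following standard facts (see \cite{CT}).
\begin{enumerate}[({I}1)]
\item $0\le I_t(V)\le\frac12\tr\log(1+C/t)\le\EE|V|^2/2t$.
\item $I_t(V)\le I_t(V,V')\le I_t(V)+I_t(V')$ and $I_{s+t}(V+V')\le I_s(V)+I_t(V')$.
\item $I_t$ is a concave function of the law of $V$. On a mixture of two laws it exceeds the mixture of its values by at most $\log2$. Both $\hd$ and $I_t$ are upper semicontinuous under convergence in law with bounded second moments.
\item For $s<t$, $\ 0\le I_s(V)-I_t(V)\le\frac12\tr\bigl(\log(1+C/s)-\log(1+C/t)\bigr)$.
\item If the $\eta_j$ are independent, then $I((\eta_j)_j;Y)\ge\sum_jI(\eta_j;Y)$.
\end{enumerate}
The semicontinuity in (I3) follows from the lower semicontinuity of relative entropy with respect to a density proportional to $e^{-|y|}$. For (I4), the derivative of $I_t(V)$ with respect to $1/t$ is $\frac12\EE|V-\EE[V|V+\sqrt tW]|^2$ by \cite{GSV}, and this is at most $\frac12\tr(tM_t)$.

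Write $U_n(x):=(x,Tx,\dots,T^{n-1}x)\in H^n$, and let $\Pi_n$ be the orthogonal projection of $H^n$ onto the closed subspace $U_n(H)$.

\begin{lemma}\label{szego}
Let $Q$ be an orthogonal projection of finite rank on $H$, and let $f$ be continuous on $[0,1]$ with $f(0)=0$. Then
\[
\lim_{n\to\infty}\frac1n\tr f(Q\Pi_nQ)=\int\tr f(QP_\lambda Q)\,dm .
\]
\end{lemma}

\begin{proof}
For an interval $J\subset\Z$, let $\Pi_J$ be the projection of $l^2(\Z,H)$ onto the sequences with $v_{j+1}=Tv_j$ whenever $j,j+1\in J$. It acts as $\Pi_{|J|}$ on the coordinates in $J$ and as the identity on the others. As $J$ increases to $\Z$, the projections $\Pi_J$ decrease strongly to $\Pi$. Hence $(Q\Pi_JQ)^k\to(Q\Pi Q)^k$ strongly for each $k\ge1$. After a translation, this says that the $j$-th diagonal block of $(Q\Pi_nQ)^k$ tends to $\int(QP_\lambda Q)^kdm$ as $\min\{j,n-j\}\to\infty$. This proves the assertion for $f(x)=x^k$. The general case follows by uniform approximation.
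\end{proof}

The next lemma says that a random orbit segment of length $n$ behaves like a random vector of dimension at most $dn$.

\begin{lemma}\label{capacity}
Let $Q$ be an orthogonal projection of finite rank $q$, and let $x$ be a random vector with $\EE\|U_n(x)\|^2\le n\rho$. Let $C$ be the second moment matrix of $QU_n(x)$.
\begin{enumerate}[a)]
\item If $g$ is continuous, concave and non-decreasing on $[0,\infty)$ and $g(0)=0$, then $\frac1n\tr g(C)\le d\,g(\rho/d)+o(1)$.
\item $\frac1n\tr\sqrt C\le\bigl(\rho\int\tr(QP_\lambda)\,dm\bigr)^{1/2}+o(1)$.
\end{enumerate}
The terms $o(1)$ tend to zero as $n\to\infty$, uniformly in the law of $x$.
\end{lemma}

\begin{proof}
We have $C=Q\Pi_nS\Pi_nQ$, where $S=\EE[U_n(x)\otimes U_n(x)]$ and $\tr S\le n\rho$. Fix $\delta>0$ and an orthonormal basis $(u_i)$ of $(QH)^n$ made of eigenvectors of $Q\Pi_nQ$. Apply Lemma \ref{szego} to $f(x)=\min\{1,x/\delta\}$. For large $n$, at most $(d+\delta)n$ of the eigenvalues exceed $\delta$. The sum of $\langle Cu_i,u_i\rangle$ over the remaining vectors is at most $\delta n\rho$. Now use Jensen's inequality and the fact that $k\mapsto kg(a/k)$ is non-decreasing:
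\[
\tr g(C)\le\sum_ig(\langle Cu_i,u_i\rangle)\le(d+\delta)n\,g\Bigl(\frac\rho{d+\delta}\Bigr)+qn\,g\Bigl(\frac{\delta\rho}q\Bigr).
\]
Letting $\delta\to0$ gives a). Next, $\tr\sqrt C$ is the trace norm of $Q\Pi_n\sqrt S$, which is at most $(\tr Q\Pi_nQ)^{1/2}(\tr S)^{1/2}$. So b) follows from Lemma \ref{szego}.
\end{proof}

\section{A variational principle for Hilbert space operators}\label{main}

For a square integrable stationary process $X$ in $H$, set
\[
\mathcal I^q(X,t):=\lim_{n\to\infty}\frac1nI_t(Q_qX_0,\dots,Q_qX_{n-1}),\qquad\mathcal I(X,t):=\lim_{q\to\infty}\mathcal I^q(X,t).
\]
By (I2), the first limit is an infimum and the second is a supremum. If $X$ is the stationary orbit of $\mu\in\M$, we write $\mathcal I^q(\mu,t)$ and $\mathcal I(\mu,t)$. By (I1) and Lemma \ref{capacity},
\begin{equation}\label{Ibound}
\mathcal I(\mu,t)\le\frac d2\log\Bigl(1+\frac\rho{dt}\Bigr)\quad\text{for }\mu\in\M_\rho .
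\end{equation}
For $s<t$, the function $\log(1+x/s)-\log(1+x/t)$ is concave, increasing and bounded by $\log(t/s)$. So (I4) and Lemma \ref{capacity} give $\mathcal I(\mu,s)-\mathcal I(\mu,t)\le\frac d2\log(t/s)$. In other words,
\[
h_t(\mu):=\mathcal I(\mu,t)+\tfrac d2\log(2\pi et)
\]
is non-decreasing in $t$.

\begin{definition}
The {\it entropy} of $\mu\in\M$ is $h(\mu):=\lim_{t\to0}h_t(\mu)\in[-\infty,\infty)$. An {\it equilibrium state} for a confining potential $A$ is a maximizer on $\M$ of
\[
\mathcal F_A(\mu):=h(\mu)+\int A\,d\mu .
\]
\end{definition}

Recall that the $\epsilon$-entropy, or rate distortion function, of $\mu$ at $D=\epsilon^2$ is
\[
R_\mu(D):=\lim_{n\to\infty}\frac1n\inf I(x;Y).
\]
The infimum runs over all random pairs $(x,Y)$ in $H\times H^n$ with $x\sim\mu$ and $\EE\|U_n(x)-Y\|^2\le nD$. The limit exists by subadditivity.

\begin{theorem}\label{entropy}
Assume that $T$ satisfies \eqref{d}.
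\begin{enumerate}[a)]
\item The functions $h_t$ and $h$ are affine on $\M$ and upper semicontinuous on each $\M_\rho$.
\item For all $\mu\in\M$ and $D>0$,
\[
h(\mu)\le R_\mu(D)+\frac d2\log\frac{2\pi eD}d\le h_{D/d}(\mu).
\]
In particular, the middle term tends to $h(\mu)$ as $D\to0$, and $h$ does not depend on the basis.
\item For $0<D<\rho$,
\[
\max_{\mu\in\M_\rho}h(\mu)=\frac d2\log\frac{2\pi e\rho}d,\qquad\max_{\mu\in\M_\rho}R_\mu(D)=\frac d2\log\frac\rho D .
\]
Both maxima are attained at the centered Gaussian measure $\gamma_\rho$ with covariance $\frac\rho d\int P_\lambda\,dm$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part a)} By (I3), the function $\mathcal I^q(\cdot,t)$ is affine. It is upper semicontinuous on $\M_\rho$, being an infimum of such functions. Affinity passes to the limits in $q$ and $t$. For $q'>q$, apply (I1), (I2), the inequality $\log(1+x)\le\sqrt x$ and Lemma \ref{capacity} b) with $Q=Q_{q'}-Q_q$. Letting $q'\to\infty$, we obtain for $\mu\in\M_\rho$ that
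\[
0\le\mathcal I(\mu,t)-\mathcal I^q(\mu,t)\le\frac12\Bigl(\frac\rho t\int\tr\bigl((1-Q_q)P_\lambda\bigr)dm\Bigr)^{1/2}.
\]
The right side tends to zero because $d<\infty$. Thus $h_t$ is a uniform limit of upper semicontinuous functions, and $h=\inf_th_t$ is upper semicontinuous as well.

\smallskip
\noindent\textit{Part b)} Let $\mu\in\M_\rho$, $x\sim\mu$ and $V=Q_qU_n(x)$. The choice $Y=M_t(V+\sqrt tW)$ has $I(x;Y)\le I_t(V)$. By Lemma \ref{capacity},
\[
\frac1n\EE\|U_n(x)-Y\|^2\le\frac{dt\rho}{\rho+dt}+o(1)+\int\|x-Q_qx\|^2d\mu .
\]
Taking $q$ large, we conclude that
\begin{equation}\label{Rupper}
R_\mu(D)\le\mathcal I(\mu,t)\quad\text{whenever }D>\frac{dt\rho}{\rho+dt}.
\end{equation}
The value $t=D/d$ gives the upper bound.

Now let $(x,Y)$ be any admissible pair, and set $x'=x-\EE[x|Y]$. By linearity, $U_n(x')=U_n(x)-\EE[U_n(x)|Y]$, so $\EE\|U_n(x')\|^2\le nD$. Therefore
\begin{align*}
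I_t(V)&\le I(x;Y)+\hd(V+\sqrt tW\mid Y)-\hd(\sqrt tW)\\
&\le I(x;Y)+I_t(Q_qU_n(x'))\le I(x;Y)+\frac{nd}2\log\Bigl(1+\frac D{dt}\Bigr)+o(n).
\end{align*}
Hence $h_t(\mu)\le R_\mu(D)+\frac d2\log(2\pi e(t+D/d))$, and we let $t\to0$.

\smallskip
\noindent\textit{Part c)} The upper bounds follow from \eqref{Ibound} and \eqref{Rupper}. Consider the centered stationary Gaussian process with $\EE[X_j\otimes X_k]=\frac\rho d\int\lambda^{j-k}P_\lambda\,dm$. It is real because $P_{\bar\lambda}=\overline{P_\lambda}$, and it is an orbit because $(T-\lambda)P_\lambda=0$. Hence $\gamma_\rho\in\M_\rho$. By Szeg\H o's limit theorem,
\[
\mathcal I^q(\gamma_\rho,t)=\frac12\int\tr\log\Bigl(1+\frac\rho{dt}Q_qP_\lambda Q_q\Bigr)dm\ge\frac12\log\Bigl(1+\frac\rho{dt}\Bigr)\int\tr(Q_qP_\lambda)\,dm .
\]
So \eqref{Ibound} is an equality for $\gamma_\rho$. This gives the value of $h(\gamma_\rho)$, and b) then gives $R_{\gamma_\rho}(D)\ge\frac d2\log(\rho/D)$.
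\end{proof}

We now define the pressure, without reference to invariant measures. Write $S_nA=\sum_{k<n}A\circ T^k$. For $z\in(Q_qH)^n$, set
\[
F_A(z):=\sup_{x\in H}\Bigl(S_nA(x)-\frac{\|z-Q_qU_n(x)\|^2}{2t}\Bigr),\qquad Z_n(A,q,t):=\int\frac{e^{F_A(z)}}{(2\pi t)^{qn/2}}\,dz .
\]
Thus $Z_n$ is a weighted volume of the $\sqrt t$-neighbourhood of the orbit segments.

\begin{definition}
The {\it pressure} of $A$ is
\[
\mathcal P(A):=\lim_{t\to0}\Bigl(\frac d2\log(2\pi t)+\sup_q\limsup_{n\to\infty}\frac1n\log Z_n(A,q,t)\Bigr).
\]
\end{definition}

\begin{theorem}\label{VP}
Assume that $T$ satisfies \eqref{d} and that $A$ is confining.
\begin{enumerate}[a)]
\item If $A$ is weakly upper semicontinuous, then $\mathcal P(A)$ exists, is finite, and
\[
\mathcal P(A)=\sup_{\mu\in\M}\Bigl(h(\mu)+\int A\,d\mu\Bigr).
\]
\item If $A$ is weakly upper semicontinuous, its equilibrium states form a non-empty compact convex set whose extreme points are ergodic.
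\item Let $\nabla A$ be $\Lambda$-Lipschitz and let $\mu$ be an equilibrium state. Denote by $\mu_y$ the translate of $\mu$ by $y$. Then, for every $v\in\mathcal E$,
\[
\mathsf D(\mu_{v_0}\|\mu)+\mathsf D(\mu_{-v_0}\|\mu)\le\Lambda\sum_{j\in\Z}\|v_j\|^2 .
\]
In particular, $\mu_{v_0}$ is equivalent to $\mu$. If $T$ is spanning, then $\mu$ has full support.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part a)} is proved in the Appendix.

\smallskip
\noindent\textit{Part b)} The value $\mathcal F_A(\gamma_1)$ is finite. If $\mu$ has second moment $\rho$, then $\mathcal F_A(\mu)\le\frac d2\log(2\pi e\rho/d)+K-c\rho$. So it suffices to maximize over one set $\M_\rho$, where $\mathcal F_A$ is affine and upper semicontinuous. A non-ergodic maximizer is a proper mixture of two distinct elements of $\M$, and by affinity both are maximizers.

\smallskip
\noindent\textit{Part c)} We add rare copies of $\pm v$ to the stationary orbit $X$ of $\mu$. Let $(\eta_j)_{j\in\Z}$ be independent of each other and of $X$, with $\PP(\eta_j=\pm1)=\epsilon/2$ and $\PP(\eta_j=0)=1-\epsilon$. Then $N_n:=\sum_j\eta_jv_{n-j}$ is a centered stationary orbit, and $\EE\|N_0\|^2=\epsilon\|v\|^2$. Let $\nu\in\M$ be the law of $X_0+N_0$. Since $\mu$ is a maximizer,
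\begin{equation}\label{cost}
h(\nu)-h(\mu)\le\EE\bigl[A(X_0)-A(X_0+N_0)\bigr]\le\tfrac12\Lambda\epsilon\|v\|^2 .
\end{equation}

Set $Y=Q_q(X+N)+\sqrt tW$. Given $\eta$, this process is a translate of $Q_qX+\sqrt tW$. So, by (I5),
\[
\mathcal I^q(\nu,t)-\mathcal I^q(\mu,t)=\lim_{n\to\infty}\frac1nI(\eta;Y_0,\dots,Y_{n-1})\ge I(\eta_0;Y_0).
\]
Let $q\to\infty$ and then $t\to0$. By lower semicontinuity of mutual information,
\[
h(\nu)-h(\mu)\ge I(\eta_0;X_0+N_0)\ge\frac\epsilon2\bigl(\mathsf D(\nu^+\|\nu)+\mathsf D(\nu^-\|\nu)\bigr),
\]
where $\nu^\pm$ is the law of $X_0+N_0$ given $\eta_0=\pm1$. As $\epsilon\to0$, we have $\nu\to\mu$ and $\nu^\pm\to\mu_{\pm v_0}$ narrowly. The inequality now follows from \eqref{cost} and the lower semicontinuity of $\mathsf D$. Consequently, the support of $\mu$ is invariant under translation by $\{v_0:v\in\mathcal E\}$, and this subspace is dense if $T$ is spanning.
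\end{proof}

\begin{remark}\label{necessary}
Take $A(x)=-\|x\|^2/2$. Then $F_A(z)=-\frac12\langle z,(t+Q_q\Pi_nQ_q)^{-1}z\rangle$, so $Z_n=\det(1+Q_q\Pi_nQ_q/t)^{1/2}$. Lemma \ref{szego} does not use \eqref{d}, and it gives $\sup_q\lim_n\frac1n\log Z_n=\frac d2\log(1+1/t)$. This is infinite if $d=\infty$. If \eqref{d} holds, then $\gamma_d$ is an equilibrium state for $A$ by Theorem \ref{entropy} c), and it has full support only if $T$ is spanning. So the spanning condition in Theorem \ref{VP} c) is necessary too.
\end{remark}

\section{Uniqueness of equilibrium states}\label{uniqueness}

We call an operator valued function $B$ on $\T$ {\it real} if $B(\bar\lambda)=\overline{B(\lambda)}$. Let $X$ be a square integrable stationary process. For a real trigonometric polynomial $B=\sum B_k\lambda^k$, set $(B*X)_n:=\sum B_kX_{n+k}$. Write the spectral measure of $X$ as $f\,d\vartheta$, with $\vartheta$ a finite measure and $f(\lambda)\ge0$ of trace class. Then
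\begin{equation}\label{filter}
\EE\|(B*X)_0\|^2=\int\tr(BfB^*)\,d\vartheta\le\sup_\lambda\|B(\lambda)\|^2\,\EE\|X_0\|^2 .
\end{equation}
Hence $B*X$ is defined, and \eqref{filter} holds, for every norm continuous real $B$.

\begin{definition}
A {\it frame} for $T$ is a continuous real function $E$ such that, for every $\lambda\in\T$, $E(\lambda)$ is an isometry of $\mathbb C^d$ onto $\Ker(T-\lambda)$. Let $E_k$ be its Fourier coefficients. For $1/2\le r<1$, set
\[
\omega(r):=(1-r)\log\frac1{1-r},\qquad\Delta_r(\lambda):=\frac1{\omega(r)}\Bigl(E(\lambda)-\sum_kr^{|k|}E_k\lambda^k\Bigr).
\]
The frame is {\it regular} if $\sup_{r,\lambda}\|\Delta_r(\lambda)\|<\infty$ and $\Delta_r(\lambda)^*y\to0$ as $r\to1$, for all $\lambda\in\T$ and $y\in H$.
\end{definition}

\begin{lemma}\label{lip}
If $\lambda\mapsto P_\lambda$ is Lipschitz in the operator norm, then $T$ has a regular frame. If $\lambda\mapsto P_\lambda$ is $C^\infty$, the frame can be taken $C^\infty$.
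\end{lemma}

\begin{proof}
We first show that $\theta\mapsto P_{e^{i\theta}}$ is differentiable everywhere in the weak operator topology. Fix $\lambda$ and write $P=P_\lambda$. The difference quotients at $\lambda$ are bounded; let $P'$ be one of their weak cluster points. It is self-adjoint, and the identities $P_\lambda^2=P_\lambda$ and $(T-\lambda)P_\lambda=0$ give
\[
P'=P'P+PP',\qquad(T-\lambda)P'=i\lambda P .
\]
The first equation shows that $PP'P=0$, so the range of $P'P$ is orthogonal to $\Ker(T-\lambda)$. The second one then determines $P'P$, and hence $P'=P'P+(P'P)^*$. So the cluster point is unique.

The rank of $P_\lambda$ is constant, hence equal to $d$. Over the upper half circle there is a continuous family of isometries of $\mathbb C^d$ onto the range of $P_\lambda$. Since $U(d)$ is connected, we can make it real at $\lambda=\pm1$, and then extend it by conjugation to a frame. Let $B$ be a Fej\'er mean of this frame which is uniformly close to it. Then $E=P_\lambda B(B^*P_\lambda B)^{-1/2}$ is a Lipschitz and weakly differentiable frame, and it is $C^\infty$ if $P_\lambda$ is. With $p_r$ the Poisson kernel,
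\[
\omega(r)\Delta_r(\lambda)=\frac1{4\pi}\int_{-\pi}^\pi p_r(\theta)\bigl(2E(\lambda)-E(\lambda e^{i\theta})-E(\lambda e^{-i\theta})\bigr)d\theta .
\]
The second difference is uniformly $O(|\theta|)$, and it is weakly $o(|\theta|)$ at each $\lambda$. Moreover, $\int p_r(\theta)|\theta|\,d\theta=O(\omega(r))$, and $p_r=O(1-r)$ away from $\theta=0$. Thus $E$ is regular.
\end{proof}

\begin{lemma}\label{coordinates}
Assume that $T$ has a frame $E$.
\begin{enumerate}[a)]
\item The formulas $X=E*\xi$ and $\xi=E^**X$ give a bijection between square integrable stationary processes $\xi$ in $\R^d$ and square integrable stationary orbits $X$. The law $\mu$ of $X_0$ satisfies $\int\|x\|^2d\mu=\EE|\xi_0|^2$ and $h(\mu)=\overline\hd(\xi)$.
\item The conclusion of Theorem \ref{VP} b) holds for every confining potential.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $E*\xi$ is an orbit because $(T-\lambda)E=0$. Conversely, let $X$ be an orbit. By \eqref{filter} with $B=T-\lambda$, the range of $f(\lambda)$ lies in $\Ker(T-\lambda)$ for $\vartheta$-almost every $\lambda$. Hence $EE^**X=X$. Since $E^*E=1$, we obtain the bijection and the equality of the second moments.

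Let $B$ be $E$ or $E^*$, and let $Y$ be a process on which it acts. We claim that
\begin{equation}\label{dp}
\mathcal I(B*Y,t')\le\mathcal I(Y,t)\quad\text{for }t'>t,
\end{equation}
where $\mathcal I$ is defined in $\R^d$ without projections. Taking Fej\'er means and composing with $Q_q$, we approximate $B$ uniformly by real trigonometric polynomials $B'$ between finite dimensional spaces, with $\|B'\|\le1$. Add to $B'*(Y+\sqrt tW)$ an independent Gaussian process of spectral density $t(1-B'B'^*)$. The result is $B'*Y$ plus independent white noise of variance $t$. A block of length $n$ of it uses only $n+O(1)$ terms of $Y+\sqrt tW$. So the data processing inequality gives $\mathcal I(B'*Y,t)\le\mathcal I(Y,t)$. By (I1) and (I2),
\[
\mathcal I(B*Y,t')\le\mathcal I(B'*Y,t)+\frac{\EE\|((B-B')*Y)_0\|^2}{2(t'-t)},
\]
which proves \eqref{dp}. Using \eqref{dp} in both directions, with $t'/t$ close to $1$, we get $h(\mu)=\lim_{t\to0}\overline\hd(\xi+\sqrt tW)$. This limit is at least $\overline\hd(\xi)$. By (I3), it is at most $\inf_n\frac1n\hd(\xi_1,\dots,\xi_n)=\overline\hd(\xi)$. This proves a).

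For $\mu\in\M_\rho$, \eqref{filter} gives $\int\|x-Q_qx\|^2d\mu\le\rho\sup_\lambda\|(1-Q_q)E(\lambda)\|^2$, which tends to zero. So $\M_\rho$ is tight in $H$, and its topology is that of narrow convergence in $H$. Hence $\int A\,d\mu$ is upper semicontinuous on $\M_\rho$ for every confining $A$, which is all that the proof of Theorem \ref{VP} b) requires.
\end{proof}

We call $A$ {\it uniformly concave} if $A(\frac{x+y}2)\ge\frac12A(x)+\frac12A(y)+c_1\|x-y\|^2$ for some $c_1>0$ and all $x,y$.

\begin{theorem}\label{unique}
Assume that $T$ satisfies \eqref{d}, that $A$ is confining, and that one of the following holds.
\begin{enumerate}[a)]
\item $A$ is uniformly concave.
\item $A$ is smooth, and $\lambda\mapsto P_\lambda$ is Lipschitz or, more generally, $T$ has a regular frame.
\item $A$ is the sum of a smooth potential and a bounded H\"older function, and $T-\lambda$ is onto for every $\lambda\in\T$.
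\end{enumerate}
Then $A$ has exactly one equilibrium state. Its natural extension is a $K$-system, so it is mixing of all orders. In cases b) and c), it has full support if $T$ is spanning.
\end{theorem}

Applied to $A(x)=-d\|x\|^2/2\rho$, case a) shows that $\gamma_\rho$ is the only measure of maximal entropy in $\M_\rho$.

\begin{proof}
\textit{Part a)} A continuous concave function is weakly upper semicontinuous, so Theorem \ref{VP} applies. We use the Pr\'ekopa--Leindler inequality as in \cite{Ma}. Let $\varphi$ be a bounded $1$-Lipschitz function of finitely many coordinates, and let $s>0$. For all $x,y$,
\[
A\Bigl(\frac{x+y}2\Bigr)\ge\frac12(A+s\varphi)(x)+\frac12(A-s\varphi)(y)-\frac{s^2}{16c_1}.
\]
As $T$ is linear, it follows that
\[
F_A\Bigl(\frac{z+z'}2\Bigr)\ge\frac12F_{A+s\varphi}(z)+\frac12F_{A-s\varphi}(z')-\frac{ns^2}{16c_1}.
\]
The Pr\'ekopa--Leindler inequality then gives $\mathcal P(A+s\varphi)+\mathcal P(A-s\varphi)\le2\mathcal P(A)+s^2/8c_1$. If $\mu$ and $\mu'$ are equilibrium states for $A$, the variational principle yields $s(\int\varphi\,d\mu-\int\varphi\,d\mu')\le s^2/8c_1$. Let $s\to0$ and exchange the two measures. We conclude that $\mu=\mu'$.

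\smallskip
\noindent\textit{Part b)} Equilibrium states exist by Lemmas \ref{lip} and \ref{coordinates}. If there is more than one, then by the Krein--Milman theorem there are two distinct ergodic ones, $\mu$ and $\mu'$. Let $X=E*\xi$ and $X'=E*\xi'$ be independent stationary orbits for them. We exchange $\xi$ and $\xi'$ at rare random times, and show that the gain in entropy exceeds the loss in the integral of $A$.

Let $(\sigma_n)$ be the stationary Markov chain on $\{\pm1\}$ which changes sign with probability $\epsilon$, independent of $(\xi,\xi')$. The variables $\eta_n=1_{\{\sigma_n\ne\sigma_{n-1}\}}$ are independent, and $\EE\sigma_0\sigma_k=r^{|k|}$ with $r=1-2\epsilon$. Set
\[
\chi=\frac{\xi-\xi'}2,\qquad\zeta_n^\pm=\frac{\xi_n+\xi_n'}2\pm\sigma_n\chi_n ,
\]
and let $\nu^\pm\in\M$ be the law of $(E*\zeta^\pm)_0$.

In the first step, we prove that there is $c_2>0$ such that, for small $\epsilon$,
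\begin{equation}\label{gain}
h(\nu^+)+h(\nu^-)\ge h(\mu)+h(\mu')+c_2\,\epsilon\log(1/\epsilon)-\epsilon\log2 .
\end{equation}
Choose $l\ge1$ and a bounded function $g$ with $\EE g(\xi_0,\dots,\xi_{l-1})>0>\EE g(\xi_0',\dots,\xi_{l-1}')$. To a sequence $z$ associate the walk $\Sigma$ with $\Sigma_0=0$ and $\Sigma_{j+1}-\Sigma_j=g(z_j,\dots,z_{j+l-1})$ for $j\in\Z$. Suppose that $z$ equals $\xi'$ at negative times and $\xi$ at the other times. By the ergodic theorem, $\Sigma_j\to+\infty$ as $j\to\pm\infty$, so this walk has a last minimizer. Fix $j_0$ which is this minimizer with probability $c_3>0$. Neither number depends on $\epsilon$.

Let $k=\lfloor1/\epsilon\rfloor$. Let $\Gamma_j$ be the event that $j$ is the last minimizer on $[j-k,j+k]$ of the walk associated to $\zeta^+$. The events $\Gamma_0,\dots,\Gamma_k$ are disjoint, so $\PP(\Gamma_{j_0})\le\epsilon$ by stationarity. On the other hand, given $\eta_0=1$, with probability $\frac12(1-\epsilon)^{2k+O(1)}$ we have $\sigma_0=1$ and no other sign change among the coordinates on which $\Gamma_{j_0}$ depends. Hence $\PP(\Gamma_{j_0}\mid\eta_0=1)\ge c_2$ for small $\epsilon$, with $c_2=c_3/20$. The relative entropy between two Bernoulli laws with parameters $p$ and $p'$ is at least $p\log(1/p')-\log2$. Therefore
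\[
I(\eta_0;1_{\Gamma_{j_0}})\ge\epsilon\bigl(c_2\log(1/\epsilon)-\log2\bigr).
\]
Write $\xi_1^n=(\xi_1,\dots,\xi_n)$ and $\zeta=(\zeta^+,\zeta^-)$. Given $\sigma$, the block $\zeta_1^n$ is a permutation of the coordinates of $(\xi_1^n,{\xi'}_1^n)$. So, by (I5),
\[
\hd(\zeta_1^n)-\hd(\xi_1^n)-\hd({\xi'}_1^n)=I(\sigma;\zeta_1^n)\ge\sum_jI(\eta_j;\zeta_1^n)\ge(n-O(k))\,I(\eta_0;1_{\Gamma_{j_0}}).
\]
Since $\overline\hd(\zeta)\le\overline\hd(\zeta^+)+\overline\hd(\zeta^-)$, Lemma \ref{coordinates} gives \eqref{gain}.

In the second step, we prove that
\begin{equation}\label{loss}
\int A\,d\nu^++\int A\,d\nu^-\ge\int A\,d\mu+\int A\,d\mu'-o\bigl(\epsilon\log(1/\epsilon)\bigr).
\end{equation}
Set $\Theta=\sigma_0(E*(\sigma\chi))_0-(E*\chi)_0$. The two vectors $(E*\zeta^\pm)_0$ are $X_0+\Theta$ and $X_0'-\Theta$, in some order. Both terms in the definition of $\Theta$ have second moment $\EE|\chi_0|^2$, and $(E*\chi)_0=(X_0-X_0')/2$. This gives the first of the identities
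\[
\EE\|\Theta\|^2=-\EE\langle X_0-X_0',\Theta\rangle,\qquad\EE[\Theta\mid\xi,\xi']=-\omega(r)(\Delta_r*\chi)_0 .
\]
The second one follows from $\EE\sigma_0\sigma_k=r^{|k|}$, on approximating $E$ by trigonometric polynomials. Let $\Lambda$ be the Lipschitz constant of $\nabla A$, and let $G=\nabla A(X_0)-\nabla A(X_0')+\Lambda(X_0-X_0')$. This vector is square integrable and does not depend on $\epsilon$. By Taylor's formula,
\[
\EE\bigl[A(X_0+\Theta)+A(X_0'-\Theta)-A(X_0)-A(X_0')\bigr]\ge\EE\langle G,\Theta\rangle=-\omega(r)\,\EE\langle G,(\Delta_r*\chi)_0\rangle .
\]
By regularity and \eqref{filter}, the vectors $(\Delta_r*\chi)_0$ are bounded in $L^2$. If $f\,d\vartheta$ is the spectral measure of $\chi$ and $y\in H$, dominated convergence gives
\[
\EE\langle y,(\Delta_r*\chi)_0\rangle^2\le\int\|\Delta_r(\lambda)^*y\|^2\tr f\,d\vartheta\longrightarrow0 .
\]
Approximating $G$ by $Q_qG$ in $L^2$, we get $\EE\langle G,(\Delta_r*\chi)_0\rangle\to0$. This proves \eqref{loss}.

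For small $\epsilon$, \eqref{gain} and \eqref{loss} give $\mathcal F_A(\nu^+)+\mathcal F_A(\nu^-)>\mathcal F_A(\mu)+\mathcal F_A(\mu')$, a contradiction.

\smallskip
\noindent\textit{Part c)} Here $P_\lambda=1-(T-\lambda)^*\bigl((T-\lambda)(T-\lambda)^*\bigr)^{-1}(T-\lambda)$ is $C^\infty$. So there is a regular frame with rapidly decreasing coefficients. Let $\alpha\le1$ be the H\"older exponent. The only change in Part b) is an additional error $O(\EE\|\Theta\|^\alpha)$ in \eqref{loss}. Now $\Theta=\sum_k(\sigma_0\sigma_k-1)E_k\chi_k$, and $\min\{|k|:\sigma_k\ne\sigma_0\}$ takes each value $j\ge1$ with probability at most $2\epsilon$. Hence
\[
\EE\|\Theta\|^\alpha\le2\epsilon\sum_{j\ge1}\Bigl(2\,\EE|\chi_0|\sum_{|k|\ge j}\|E_k\|\Bigr)^\alpha=O(\epsilon),
\]
and uniqueness follows.

\smallskip
\noindent\textit{Support.} In case b), this is Theorem \ref{VP} c). In case c), repeat its proof with $v=\Pi w$, where $w$ is finitely supported. These sequences are rapidly decreasing and dense in $\mathcal E$. The H\"older term adds to \eqref{cost} at most a multiple of $\EE\|N_0\|^\alpha\le\epsilon\sum_j\|v_j\|^\alpha$. So $\mathsf D(\mu_{\pm v_0}\|\mu)$ is still finite, which suffices.

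\smallskip
\noindent\textit{The $K$-property.} We follow an idea of Ledrappier \cite{Le}. The operator $T\oplus T$ and the potential $A(x)+A(x')$ satisfy the same hypothesis as $T$ and $A$, so they have a unique equilibrium state. By (I2), the entropy of an invariant measure of $T\oplus T$ is at most the sum of the entropies of its marginals, with equality for product measures. Hence this equilibrium state is $\mu\times\mu$, where $\mu$ is the one for $A$.

Let $\mathcal Z$ be the Pinsker $\sigma$-algebra of the stationary orbit $X$ of $\mu$. Let $Y=Q_qX+\sqrt tW$, and let $\widetilde X_j=\psi(X_j)$, where $\psi:H\to H$ is a Borel map with finite range. By (I1),
\[
I(\mathcal Z;Y_1^n)\le I(\mathcal Z;\widetilde X_1^n)+I(\mathcal Z;Y_1^n\mid\widetilde X_1^n)\le I(\mathcal Z;\widetilde X_1^n)+\frac n{2t}\EE\|X_0-\widetilde X_0\|^2 .
\]
Conditioning on $\mathcal Z$ does not change the entropy rate of a finite partition (see \cite{Gl}), so $I(\mathcal Z;\widetilde X_1^n)=o(n)$. As $\psi$ is arbitrary, $\hd(Y_1^n\mid\mathcal Z)=\hd(Y_1^n)-o(n)$.

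Now let $(X,X')$ be the relatively independent self-joining over $\mathcal Z$, and define $Y'$ from $X'$ with independent noise. Then $\hd(Y_1^n,{Y'}_1^n)\ge2\hd(Y_1^n\mid\mathcal Z)$. So the law of $(X_0,X_0')$ has entropy at least $2h(\mu)$, and by uniqueness it is $\mu\times\mu$. Thus $X$ and $X'$ are independent, which forces $\mathcal Z$ to be trivial.
\end{proof}

\subsection{A class of weighted shifts with phase transitions}

Let $(\beta_k)_{k\ge0}$ be positive numbers with $\beta_0=1$, $\sup_k\beta_{k+1}/\beta_k<\infty$ and $b^2:=\sum_k\beta_k^{-2}<\infty$. On $H=l^2(\R)$, indexed by $k\ge0$, consider the weighted shift
\[
(Lx)_k=\frac{\beta_{k+1}}{\beta_k}\,x_{k+1}.
\]
It is spanning, $d=1$, and $E(\lambda)=(\lambda^k/b\beta_k)_{k\ge0}$ is a frame. The process $\xi$ of Lemma \ref{coordinates} is $b$ times the first coordinate of the orbit.

\begin{remark}
By Lemma \ref{coordinates}, $\int\|x\|^2d\mu/2b^2-h(\mu)$ is, up to an additive constant, the relative entropy rate of the first coordinate with respect to independent standard Gaussians. So a bounded H\"older potential $\varphi$ with the Gaussian {\it a priori} probability of \cite{LMSV} corresponds to $A(x)=\varphi(x)-\|x\|^2/2b^2$. The weighted shifts of \cite{LMSV} have a right inverse of spectral radius less than $1$. On $l^2(\R)$ they therefore fall under Theorem \ref{unique} c).
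\end{remark}

\begin{theorem}\label{shift}
Let $\beta_k=(k+1)^\kappa$ with $\kappa>1/2$.
\begin{enumerate}[a)]
\item If $\kappa\ge3/2$, every smooth confining potential has a unique equilibrium state.
\item If $\kappa<3/2$, then $\lambda\mapsto P_\lambda$ is H\"older continuous with exponent $\kappa-1/2$, and there is $u\in H$ such that the smooth confining potential
\[
A(x)=-\tfrac12\|x\|^2+\log\bigl(2\cosh\langle u,x\rangle\bigr)
\]
has at least two equilibrium states.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part a)} For all $\lambda$,
\[
\omega(r)^2\|\Delta_r(\lambda)\|^2\le\sum_{k\ge1}\min\{1,k^2(1-r)^2\}\,k^{-3}=O\Bigl((1-r)^2\log\frac1{1-r}\Bigr).
\]
So the frame is regular, and Theorem \ref{unique} b) applies.

\smallskip
\noindent\textit{Part b)} With $\delta=|\lambda-\lambda'|$, we have $\|E(\lambda)-E(\lambda')\|^2\le\sum_{k\ge1}\min\{4,k^2\delta^2\}k^{-2\kappa}=O(\delta^{2\kappa-1})$. This gives the H\"older exponent.

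Let $a_k=\tau(k+1)^{-2}$ and $u_k=b\beta_ka_k$, where $\tau>0$. Then $u\in H$ because $\kappa<3/2$. If $X=E*\xi$ is the stationary orbit of $\mu$, then $y_n:=\langle u,X_n\rangle=\sum_ka_k\xi_{n+k}$, and
\[
\mathcal F_A(\mu)=\overline\hd(\xi)-\tfrac12\EE\xi_0^2+\EE\log(2\cosh y_0).
\]
We compare this with an Ising chain, by a variational form of the Hubbard--Stratonovich transformation. For a stationary process $\sigma$ in $\{\pm1\}$, set $w_n=\sum_ka_k\sigma_{n-k}$ and $J_j=\sum_ka_ka_{k+j}$. Define
\[
\mathcal G(\sigma):=\overline\Hs(\sigma)+\tfrac12\EE w_0^2+\tfrac12\log2\pi=\overline\Hs(\sigma)+\sum_{j\ge1}J_j\,\EE\sigma_0\sigma_j+\text{const}.
\]
For any jointly stationary pair $(\xi,\sigma)$ with $\overline\hd(\xi)>-\infty$, we have $\EE\sigma_0y_0=\EE w_0\xi_0$ and
\begin{equation}\label{chain}
\hd(\xi_1^n)+\Hs(\sigma_1^n\mid\xi_1^n)=\Hs(\sigma_1^n)+\hd(\xi_1^n\mid\sigma_1^n).
\end{equation}
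Moreover,
\begin{align}
\tfrac1n\Hs(\sigma_1^n\mid\xi_1^n)&\le\EE\bigl[\log(2\cosh y_0)-\sigma_0y_0\bigr]+o(1),\label{c1}\\
\tfrac1n\hd(\xi_1^n\mid\sigma_1^n)&\le\tfrac12\log2\pi+\tfrac12\EE(\xi_0-w_0)^2+o(1).\label{c2}
\end{align}
To see this, bound the conditional entropies by the cross entropies with the product kernels $\prod_je^{\sigma_jy_j}/2\cosh y_j$ and $\prod_j\mathcal N(w_j,1)$. In these kernels, restrict the sums defining $y_j$ and $w_j$ to times in $[1,n]$. The restriction costs $o(n)$ because $\sum a_k<\infty$.

Given $\xi$, draw the $\sigma_j$ independently with probabilities $e^{\sigma_jy_j}/2\cosh y_j$. Then \eqref{c1} is an equality, since $\Hs(\sigma_1^n\mid\xi_1^n)\ge\Hs(\sigma_1^n\mid\xi)$. So \eqref{chain} and \eqref{c2} give $\mathcal F_A(\mu)\le\mathcal G(\sigma)$. Conversely, given $\sigma$, take $\xi=w+W$. Then \eqref{c2} is an equality for the same reason, and \eqref{chain} and \eqref{c1} give $\mathcal F_A(\mu)\ge\mathcal G(\sigma)$. Hence, if $\sigma$ maximizes $\mathcal G$, then $\xi=w+W$ defines an equilibrium state for $A$.

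The couplings $J_j$ are summable, and $J_j\ge\tau^2/4j^2$. Fr\"ohlich and Spencer \cite{FS} proved that the plus state of the Ising chain with couplings $J/j^2$ has positive magnetization for large $J$. By Griffiths' inequality, the plus state $\sigma$ for $(J_j)$ has $\EE\sigma_0>0$ if $\tau$ is large. Being a translation invariant Gibbs measure, it maximizes $\mathcal G$ (see \cite[Chapter 15]{Ge}). The corresponding equilibrium state has $\EE\xi_0>0$. Since $A$ is even, its image under $x\mapsto-x$ is a different equilibrium state.
\end{proof}

\section{Appendix}\label{ap}

Here we prove item a) of Theorem \ref{VP}. Fix $t>0$. For square integrable random vectors $z$ and $V$ in $\R^N$, set
\[
\Phi(z,V):=\hd(z)-\frac{\EE|z-V|^2}{2t}-\frac N2\log(2\pi t).
\]
We compare $\Phi$ with $I_s(V)$, by means of the function
\[
\Psi(x):=\log(1+\sqrt x)+\frac{\sqrt x}{2(1+\sqrt x)}.
\]
It is concave and increasing, $\Psi(0)=0$, and $\Psi(x)-\frac12\log(ex)\to0$ as $x\to\infty$.

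\begin{lemma}\label{wills}
Let $C$ be the second moment matrix of $V$, let $s>0$, and let $M_s=C(C+s)^{-1}$.
\begin{enumerate}[a)]
\item There is $z$ with $\Phi(z,V)\ge I_s(V)-\frac12\bigl(\log\frac ts-1+\frac st\bigr)\tr M_s$.
\item For every $z$, $\ \Phi(z,V)\le\tr\Psi(C/t)$.
\item For every $z$, $\ \Phi(z,V)\le I_s(V)+\tr\Psi(sM_s/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=V+\sqrt sW$ and $\ell=\tr M_s$. For a), take $z=M_sY+\sqrt{t/s}\,(1-M_s)Y$. By concavity of the logarithm, applied to each eigenvalue,
\[
\hd(z)\ge\hd(Y)+\frac{N-\ell}2\log\frac ts .
\]
Since $V-M_sY$ is orthogonal to $Y$, we also have $\EE|z-V|^2=s\ell+t(N-\ell)$. Substituting these in $\Phi$ gives a).

For b), use an eigenbasis of $C$, and write $\EE z_i^2=ta_i^2$ and $\EE V_i^2=tb_i^2$ with $a_i,b_i\ge0$. Gaussian laws maximize entropy for a given second moment, so
\[
\Phi(z,V)\le\sum_i\bigl(\log a_i+\tfrac12-\tfrac12(a_i-b_i)^2\bigr).
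\]
Use $\log a\le\log(1+b)+\frac a{1+b}-1$ and maximize over $a$. The $i$-th term is then at most $\log(1+b_i)+\frac12\bigl(\frac{b_i}{1+b_i}\bigr)^2\le\Psi(b_i^2)$.

For c), take $W$ independent of $(z,V)$. Then
\[
\hd(z)=I(z;Y)+\hd(z\mid Y)\le I_s(V)+\hd(z-M_sY).
\]
So $\Phi(z,V)\le I_s(V)+\Phi(z-M_sY,V-M_sY)$, and we apply b) to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VP} a)]
The number $\mathcal P^*:=\sup_{\M}\mathcal F_A$ is finite, by the proof of item b). Set
\[
p(q,t):=\frac d2\log(2\pi t)+\limsup_{n\to\infty}\frac1n\log Z_n(A,q,t).
\]

In the first step, we prove that $\sup_qp(q,t)\ge\mathcal P^*$ for every $t$. Let $\mu\in\M$, $x\sim\mu$ and $V=Q_qU_n(x)$. By Jensen's inequality, $\log\int e^{F_A}\ge\hd(z)+\EE F_A(z)$ for every square integrable $z$. Hence $\log Z_n\ge n\int A\,d\mu+\Phi(z,V)$. Choose $z$ as in Lemma \ref{wills} a). The bracket there is non-negative, and $\tr M_s\le dn+o(n)$ by Lemma \ref{capacity}. We obtain
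\[
p(q,t)\ge\int A\,d\mu+\mathcal I^q(\mu,s)+\frac d2\log(2\pi es)-\frac{ds}{2t}.
\]
Now let $q\to\infty$ and then $s\to0$.

In the second step, we fix $q$ and $t\le1$ with $p(q,t)\ge\mathcal P^*$, and construct random orbit segments with bounded second moments. We restrict $n$ to a subsequence which realizes the upper limit in $p(q,t)$. By \eqref{conf},
\[
nA(0)-\|z\|^2/2t\le F_A(z)\le nK-c'\|z\|^2
\]
for some $c'>0$. Let $z$ have density proportional to $e^{F_A}$. Let $x=x(z)$ be the first element of a fixed dense sequence in $H$ which comes within $1$ of the supremum defining $F_A(z)$. Then $S_nA(x)\ge F_A(z)-1$, so $\rho_n:=\frac1n\EE\|U_n(x)\|^2$ is finite. With $V=Q_qU_n(x)$, the equality $\log\int e^{F_A}=\hd(z)+\EE F_A(z)$ gives
\begin{equation}\label{Zup}
\log Z_n\le1+\EE S_nA(x)+\Phi(z,V).
\end{equation}
By Lemma \ref{wills} b) and concavity,
\[
A(0)\le\frac1n\log Z_n\le\frac1n+K-c\rho_n+q\,\Psi\Bigl(\frac{\rho_n}{qt}\Bigr).
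\]
So $(\rho_n)$ is bounded, and we may assume that $\rho_n\to\rho$. Lemma \ref{capacity} now improves the last estimate to
\[
\mathcal P^*\le K-c\rho+d\,\Psi\Bigl(\frac\rho{dt}\Bigr)+\frac d2\log(2\pi t)\le K-c\rho+d\log\bigl(1+\sqrt{\rho/d}\bigr)+\frac d2\log(2\pi e).
\]
Hence $\rho<\rho_0$, for a constant $\rho_0$ which depends on neither $q$ nor $t$.

In the third step, we pass to an invariant measure, following Misiurewicz \cite{Mi}. Let $\mu_n$ be the average of the laws of $x,Tx,\dots,T^{n-1}x$. Along a further subsequence, $\mu_n\to\mu$. Since $|\widehat\mu_n\circ T^*-\widehat\mu_n|\le2/n$, we have $\mu\in\M_{\rho_0}$. By upper semicontinuity,
\begin{equation}\label{lim1}
\limsup_n\frac1n\EE S_nA(x)=\limsup_n\int A\,d\mu_n\le\int A\,d\mu .
\end{equation}
Fix $s>0$ and $k\ge1$. For a probability $\nu$, let $\mathcal J_k(\nu)=I_s(Q_qU_k(y))$, where $y\sim\nu$. For each $0\le i<k$, split $\{0,\dots,n-1\}$ into blocks of length $k$ starting at times congruent to $i$ modulo $k$, and at most $2k$ single times. By (I1), a single time contributes $O(\log n)$ to the bound in (I2). Summing over $i$ and using concavity, we get $kI_s(V)\le n\mathcal J_k(\mu_n)+O(k^2\log n)$. By (I3), it follows that
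\begin{equation}\label{lim2}
\limsup_n\frac1nI_s(V)\le\inf_k\frac1k\mathcal J_k(\mu)=\mathcal I^q(\mu,s).
\end{equation}
Finally, $x\mapsto\Psi\bigl(\frac{sx}{t(x+s)}\bigr)$ is concave, increasing and bounded by $\Psi(s/t)$. So Lemma \ref{capacity} gives $\tr\Psi(sM_s/t)\le dn\,\Psi(s/t)+o(n)$. Combining this with \eqref{Zup}, Lemma \ref{wills} c), \eqref{lim1} and \eqref{lim2}, we obtain
\[
p(q,t)\le\max_{\nu\in\M_{\rho_0}}\Bigl(h_s(\nu)+\int A\,d\nu\Bigr)+d\Bigl(\Psi\Bigl(\frac st\Bigr)-\frac12\log\frac{es}t\Bigr).
\]

This holds for all $q$ and $t\le1$ with $p(q,t)\ge\mathcal P^*$. The last term does not depend on $q$, and it tends to zero as $t\to0$. Hence, for every $s>0$,
\[
\limsup_{t\to0}\,\sup_qp(q,t)\le\max\Bigl\{\mathcal P^*,\ \max_{\nu\in\M_{\rho_0}}\Bigl(h_s(\nu)+\int A\,d\nu\Bigr)\Bigr\}.
\]
As $s\to0$, the upper semicontinuous functions $h_s(\nu)+\int A\,d\nu$ decrease to $\mathcal F_A$ on the compact set $\M_{\rho_0}$. So their maxima decrease to $\max_{\M_{\rho_0}}\mathcal F_A\le\mathcal P^*$. Together with the first step, this proves that $\mathcal P(A)=\mathcal P^*$.
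\end{proof}

\end{document}
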